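\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\MMM}{\mathfrak M}
\newcommand{\bt}{\mathbf t}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Moments of the large sieve matrix as Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boca and Radziwi\l\l{} found asymptotic formulas for all moments of the eigenvalues of the large sieve matrix in the range $N\asymp Q^2$. They deduced Ramar\'e's conjecture that these eigenvalues, divided by $N$, have a non-degenerate limiting distribution. We give a short elementary proof of both results. Each moment turns out to be exactly a Riemann sum, over coprime pairs, for the integral which defines its limit, and the integrand is controlled by a spacing argument. The proof gives the error term $O(Q^{-1/2+\varepsilon})$ for moments of every order, and shows that the limiting moments are locally H\"older continuous in $N/Q^2$ with every exponent below $1$.
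\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Write $\FF_Q$ for the set of rationals in $(0,1]$ with denominator at most $Q$, so that $|\FF_Q|\sim \frac{3}{\pi^2}Q^2$. With $e(u)=e^{2\pi iu}$, consider the matrix
$$
E=\big(e(n\theta)\big)_{\theta\in\FF_Q,\ 1\le n\le N},
$$
and let $\lambda_1\ge\cdots\ge\lambda_N\ge0$ be the eigenvalues of the \emph{large sieve matrix} $E^\star E$. The large sieve inequality, in the form given by Montgomery and Vaughan \cite{MV}, is the bound
\begin{equation}\label{largesieve}
\lambda_1\le N+Q^2 .
\end{equation}
The spectrum as a whole is described by the following probability measure and its moments:
$$
\mu_{Q,N}=\frac1N\sum_{i\le N}\delta_{\lambda_i/N},\qquad
\MMM_\ell(Q)=\int_0^\infty t^\ell\,d\mu_{Q,N}(t).
$$
The Hermitian matrix $G=\frac1N EE^\star$, whose rows and columns are indexed by $\FF_Q$, has the same non-zero eigenvalues as $\frac1N E^\star E$. Hence
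\begin{equation}\label{trace}
\MMM_\ell(Q)=\frac1N\Tr G^\ell\qquad(\ell\ge1).
\end{equation}

Ramar\'e \cite{Ra1,Ra2} evaluated $\MMM_2(Q)$ asymptotically and, guided by computations, conjectured that $\mu_{Q,N}$ has a non-degenerate limit when $N/Q^2$ tends to a positive constant. Boca and Radziwi\l\l{} \cite{BR} confirmed this by evaluating all the moments. The purpose of this paper is to give a much simpler proof of their theorem, and of the following consequence.

\begin{cor}[Boca--Radziwi\l\l]\label{Cmain}
Fix $\alpha>0$ and let $Q\to\infty$ with $N\sim\alpha Q^2$. Then $\mu_{Q,N}$ converges weak$^*$ to a probability measure $\mu_\alpha$ on $[0,\infty)$ which is not a point mass. This measure is determined by its moments. The first is $\frac{3}{\pi^2\alpha}$, and the others are the numbers $M_\ell(\alpha)$ in \eqref{ml}.
\end{cor}

To describe the moments we need some notation. Let $\TT=\{(x,y):0<x\le y\le1\}$, and let $\PP$ be the set of $v=(A,B)\in\Z^2$ with $\gcd(A,B)=1$. For $v\in\PP$ and $z=(x,y)$ put
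$$
L_v(z)=Ay-Bx,\qquad h_v(z)=\frac{B}{yL_v(z)},\qquad
\DD_v=\{z\in\TT:0<L_v(z)\le1\}.
$$
Given $\ell\ge2$ and $\bt=(t_1,\ldots,t_{\ell-1})\in\R^{\ell-1}$, we always set $t_0=t_\ell=0$, and we write
$$
\Psi_\alpha(\bt)=\prod_{i=1}^{\ell}\sinc\big(\pi\alpha(t_{i-1}-t_i)\big),
$$
where $\sinc u=\frac{\sin u}{u}$ and $\sinc0=1$. Finally, define
\begin{equation}\label{ml}
M_\ell(\alpha)=\frac{6}{\pi^2\alpha}\sum_{v_1,\ldots,v_{\ell-1}\in\PP}\
\iint_{\DD_{v_1}\cap\cdots\cap\DD_{v_{\ell-1}}}
\Psi_\alpha\big(h_{v_1}(z),\ldots,h_{v_{\ell-1}}(z)\big)\,dx\,dy .
\end{equation}
This is the expression in \cite[Theorem 1]{BR}, with $v_i=(A_i,B_i)$ and with the null set $x=0$ removed from the domains of integration.

\begin{theorem}\label{main}
Let $\ell\ge2$, $0<\gamma_1<\gamma_2$ and $0<\sigma<1$.

{\rm (i)} For $Q\ge2$ and $\gamma_1Q^2\le N\le\gamma_2Q^2$,
$$
\MMM_\ell(Q)=M_\ell\Big(\frac N{Q^2}\Big)+O_{\ell,\gamma_1,\gamma_2,\sigma}\big(Q^{-\sigma/2}\log Q\big).
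$$

{\rm (ii)} For every $\alpha>0$, the right side of \eqref{ml} stays finite when $\Psi_\alpha$ is replaced by $|\Psi_\alpha|$. Moreover $M_\ell(\alpha)\ge0$.

{\rm (iii)} The function $M_\ell$ is continuous on $(0,\infty)$, and for $\alpha,\beta\in[\gamma_1,\gamma_2]$,
$$
|M_\ell(\alpha)-M_\ell(\beta)|\ll_{\ell,\gamma_1,\gamma_2,\sigma}|\alpha-\beta|^\sigma .
$$
\end{theorem}

Theorem 1 of \cite{BR} is this statement with some positive exponents in (i) and (iii). The exponents produced there tend to $0$ as $\ell$ grows, whereas ours do not depend on $\ell$. (For $\ell=2$, a separate argument in \cite[\S2]{BR} gives a sharper error term than ours.)

The proof of Theorem \ref{main} uses nothing deeper than Parseval's identity and M\"obius inversion. For the corollary we also need \eqref{largesieve}, and the simple estimate \eqref{diagonal} obtained along the way.

\begin{proof}[Deduction of Corollary \ref{Cmain}]
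By \eqref{largesieve}, one compact interval supports all the $\mu_{Q,N}$. We have $\MMM_1(Q)=|\FF_Q|/N\to m:=\frac3{\pi^2\alpha}$, and $\MMM_\ell(Q)\to M_\ell(\alpha)$ for $\ell\ge2$ by (i) and (iii). By the Weierstrass approximation theorem, $\mu_{Q,N}$ converges to a probability measure $\mu_\alpha$ with these moments. Having compact support, $\mu_\alpha$ is determined by them.

Suppose that $\mu_\alpha$ is a point mass, necessarily at $m$. As $G$ is Hermitian with diagonal entries $1$,
$$
\frac1N\sum_{\theta\in\FF_Q}\big((G^2)_{\theta\theta}-m\big)^2
\le\frac1N\Tr\big((G^2-mG)^2\big)=\int_0^\infty(t^2-mt)^2\,d\mu_{Q,N}(t)\longrightarrow0 .
$$
For fixed $\delta\in(0,1)$ there are $\sim m\delta^2N$ fractions $\theta\in\FF_Q$ with denominator at most $\delta Q$, and by \eqref{diagonal} they satisfy $(G^2)_{\theta\theta}=1+O_\alpha(\delta)$. So $m=1+O_\alpha(\delta)$ for every $\delta$. Thus $m=1$ and $M_2(\alpha)=m^2=m$. But for $\ell=2$ the integrands in \eqref{ml} are squares, the term $v_1=(1,0)$ contributes $m$, and the term $v_1=(1,1)$ is positive. Hence $M_2(\alpha)>m$, a contradiction.
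\end{proof}

\subsection{Outline of the proof and relation to earlier work}

The proof in \cite{BR} smooths the sums over $n$ with the help of the large sieve. It then follows the computation of the correlations of Farey fractions by Boca and Zaharescu \cite{BZ}, through M\"obius sums, Poisson summation and divisor switching. The absolute convergence of \eqref{ml} is obtained by counting solutions of systems $A_iB_{i+1}-A_{i+1}B_i=D_i$ in dyadic ranges, in several cases.

We avoid these steps by fixing $z$ and summing over the $v_i$ first. The numbers $h_v(z)$ which occur are at least $1$ apart. In Section \ref{absolute} we show that $\Psi_\alpha$ is absolutely summable over \emph{any} set with this property, and this gives the absolute convergence and the continuity of $M_\ell$. In Section \ref{asymptotic} we show that the resulting function of $z$, evaluated at a suitable rational point, is exactly a diagonal entry of $G^\ell$. It then only remains to compare a Riemann sum with its integral.

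Several ingredients come from earlier work. The functions $h_v$, and the labelling of $a/q$ by the pair $(a^{-1}\bmod q,\,q)$, are taken from \cite{BZ}. The description of the neighbours of a Farey fraction by primitive lattice vectors appears in the work of Marklof \cite{Ma} and of Athreya and Cheung \cite{AC}. In the language of \cite{AC}, Lemma \ref{spacing} is the observation that the visits of a horocycle to their Poincar\'e section are at least one unit of time apart. The idea of deriving (iii) from a weighted form of (ii) is from \cite{BR}. Lemma \ref{visible} is a variant of a lattice point estimate of Boca, Cobeli and Zaharescu \cite{BCZ}, which is also used in \cite{BZ,BR}. Everything we need from these sources is proved below.

\subsection{Notation}
From now on $\ell,\gamma_1,\gamma_2,\sigma$ are fixed as in Theorem \ref{main}, implied constants depend only on them, and $\alpha,\beta\in[\gamma_1,\gamma_2]$. A subset of $\R$ is \emph{$1$-spaced} if any two of its points are at distance at least $1$. For $\bt\in\R^{\ell-1}$ we put
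$$
W(\bt)=\prod_{i=1}^\ell\frac1{1+|t_i-t_{i-1}|},\qquad H(\bt)=1+\max_i|t_i| .
$$
Both $\sinc u$ and its derivative are $O(1/(1+|u|))$, so
\begin{equation}\label{psibounds}
|\Psi_\alpha|\ll W,\qquad
\Big|\frac{\partial\Psi_\alpha}{\partial t_i}\Big|\ll W,\qquad
\Big|\frac{\partial\Psi_\alpha}{\partial\alpha}\Big|\ll HW .
\end{equation}

\section{Convergence and continuity of the main term $M_\ell(\alpha)$}\label{absolute}

A single factor of $W$ just fails to be summable over the integers. However, $W$ has $\ell$ factors and only $\ell-1$ variables, so the decay of the smallest factor can be shared among the others.

\begin{lemma}\label{cycle}
Uniformly over all $1$-spaced sets $\Lambda\subset\R$,
$$
\sum_{\bt\in\Lambda^{\ell-1}}H(\bt)^\sigma\,W(\bt)\ll1 .
$$
\end{lemma}

\begin{proof}
Put $d_i=1+|t_i-t_{i-1}|$ and $\eta=\frac{1-\sigma}{\ell-1}$. If $d_j$ is the largest of $d_1,\ldots,d_\ell$, then $H(\bt)\le\ell d_j$ and $d_j^{1-\sigma}\ge\prod_{i\ne j}d_i^{\eta}$. Therefore, for every $\bt$,
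$$
H(\bt)^\sigma\,W(\bt)\le\ell\sum_{j=1}^\ell\prod_{i\ne j}d_i^{-1-\eta}.
$$
Sum the $j$th product over $t_{j-1},t_{j-2},\ldots,t_1$ and then over $t_j,t_{j+1},\ldots,t_{\ell-1}$, in this order. When its turn comes, each variable occurs in exactly one remaining factor. Since
$$
\sum_{t\in\Lambda}(1+|t-u|)^{-1-\eta}\le2\zeta(1+\eta)\qquad\text{for all }u\in\R,
$$
the total is at most $\ell^2\big(2\zeta(1+\eta)\big)^{\ell-1}$.
\end{proof}

For $z\in\TT$ let
$$
\Lambda(z)=\{h_v(z):v\in\PP,\ z\in\DD_v\}.
$$

\begin{lemma}\label{spacing}
If $v,v'\in\PP$ are distinct and $z\in\DD_v\cap\DD_{v'}$, then $|h_v(z)-h_{v'}(z)|\ge1$. Thus $\Lambda(z)$ is $1$-spaced, and each of its points comes from exactly one $v$.
\end{lemma}

\begin{proof}
Write $v=(A,B)$ and $v'=(A',B')$. Since $L_v(z)$ and $L_{v'}(z)$ are both positive, $v'\ne-v$. So the primitive vectors $v,v'$ are not parallel, and
$$
|h_v(z)-h_{v'}(z)|=\frac{|A'B-AB'|}{L_v(z)L_{v'}(z)}\ge1 ,
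$$
because the numerator is a positive integer and the denominator is at most $1$.
\end{proof}

We can now define
\begin{equation}\label{phi}
\Phi_\alpha(z)=\sum_{\bt\in\Lambda(z)^{\ell-1}}\Psi_\alpha(\bt)\qquad(z\in\TT).
\end{equation}
By \eqref{psibounds} and the two lemmas, the sum of the absolute values of the terms is $O(1)$, uniformly in $z$. Integrating this bound over $\TT$ proves the absolute convergence in part (ii) of Theorem \ref{main}, and Fubini's theorem gives
\begin{equation}\label{integral}
M_\ell(\alpha)=\frac6{\pi^2\alpha}\iint_\TT\Phi_\alpha(x,y)\,dx\,dy .
\end{equation}
Next, the first and third bounds in \eqref{psibounds} show that
$$
|\Psi_\alpha-\Psi_\beta|\ll W\min\{1,|\alpha-\beta|H\}\le|\alpha-\beta|^\sigma H^\sigma W .
$$
By Lemma \ref{cycle}, $|\Phi_\alpha(z)-\Phi_\beta(z)|\ll|\alpha-\beta|^\sigma$ uniformly in $z$, and part (iii) follows from \eqref{integral}. The inequality $M_\ell(\alpha)\ge0$ will follow from part (i).

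\section{Asymptotic evaluation of the moments}\label{asymptotic}

In this section $\alpha=N/Q^2$.

\subsection{An exact formula}

\begin{proposition}\label{exact}
Let $\theta=a/q\in\FF_Q$ be in lowest terms, and let $1\le b\le q$ satisfy $ab\equiv1\pmod q$. Then $(G^\ell)_{\theta\theta}=\Phi_\alpha(b/Q,q/Q)$. Consequently
\begin{equation}\label{riemann}
\MMM_\ell(Q)=\frac1N\sum_{\substack{1\le b\le q\le Q\\ \gcd(b,q)=1}}\Phi_\alpha\Big(\frac bQ,\frac qQ\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put $z=(b/Q,q/Q)$ and write $ab-cq=1$. The linear map
$$
v=(A,B)\longmapsto(r,d)=(Aa-Bc,\ Aq-Bb)
$$
has determinant $-1$, so it permutes $\PP$. The condition $z\in\DD_v$ means that $0<d\le Q$, and in that case
$$
Q^2\Big(\frac rd-\frac aq\Big)=\frac{Q^2B}{qd}=h_v(z).
$$
Hence $\Lambda(z)=\{Q^2(\xi-\theta):\xi\in\FF_Q+\Z\}$. With $\xi_0=\xi_\ell=\theta$, the absolutely convergent series \eqref{phi} becomes
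\begin{equation}\label{unfolded}
\Phi_\alpha(z)=\sum_{\xi_1,\ldots,\xi_{\ell-1}\in\FF_Q+\Z}\ \prod_{i=1}^\ell\sinc\big(\pi N(\xi_{i-1}-\xi_i)\big).
\end{equation}

Now let
$$
K(u)=\frac1N\sum_{n=1}^Ne(nu),\qquad \rho(u)=\int_0^1e(-su)\,ds .
$$
The function $K$ has period $1$, the entries of $G$ are $G_{\theta'\theta''}=K(\theta'-\theta'')$, and
$$
K(u)\rho(u)=\frac1N\int_0^Ne(su)\,ds=e(Nu/2)\sinc(\pi Nu).
$$
The differences $\xi_{i-1}-\xi_i$ add up to $0$, so the phases $e(Nu/2)$ cancel and the product in \eqref{unfolded} equals
$$
\prod_{i=1}^\ell K(\xi_{i-1}-\xi_i)\cdot\prod_{i=1}^\ell\rho(\xi_{i-1}-\xi_i).
$$
Fix $\theta_1,\ldots,\theta_{\ell-1}\in\FF_Q$ and let each $\xi_i$ run over $\theta_i+\Z$. The first product is then constant. The functions $s\mapsto e(s\xi)$ with $\xi\in\theta_i+\Z$ form an orthonormal basis of $L^2[0,1]$, so Parseval's identity gives the classical sampling formula
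$$
\sum_{\xi\in\theta_i+\Z}\rho(u-\xi)\rho(\xi-u')=\rho(u-u')\qquad(u,u'\in\R).
$$
Applying it to $\xi_1,\ldots,\xi_{\ell-1}$ in turn, we see that the second product sums to $\rho(0)=1$. Thus
$$
\Phi_\alpha(z)=\sum_{\theta_1,\ldots,\theta_{\ell-1}\in\FF_Q}G_{\theta\theta_1}G_{\theta_1\theta_2}\cdots G_{\theta_{\ell-1}\theta}=(G^\ell)_{\theta\theta}.
$$
Since $a\mapsto b$ permutes the reduced residues modulo $q$, \eqref{riemann} follows from \eqref{trace}.
\end{proof}

Every $\xi\ne\theta$ in $\FF_Q+\Z$ has $Q^2|\xi-\theta|\ge Q/q$, and the numbers $Q^2(\xi-\theta)$ are $1$-spaced. So the case $\ell=2$ of \eqref{unfolded} gives the estimate used in the introduction:
\begin{equation}\label{diagonal}
(G^2)_{\theta\theta}=1+O\bigg(\sum_{n\ge0}\Big(\frac Qq+n\Big)^{-2}\bigg)=1+O\Big(\frac qQ\Big).
\end{equation}

\subsection{Truncation}

To compare \eqref{riemann} with \eqref{integral} we approximate $\Phi_\alpha$ by a function of bounded variation. For $R\ge1$ and $z\in\TT$, let $F_R(z)$ be the part of the sum \eqref{phi} in which $|t_i|\le R$ for all $i$. Put $F_R=0$ outside $\TT$. By \eqref{psibounds} and Lemma \ref{cycle}, uniformly on $\TT$,
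\begin{equation}\label{tail}
F_R\ll1,\qquad \Phi_\alpha-F_R\ll R^{-\sigma}.
\end{equation}

\begin{lemma}\label{variation}
The total variation of $F_R$ along any horizontal or vertical line is $O(R^{2-\sigma})$.
\end{lemma}

\begin{proof}
Let $\CC_v=\{z\in\DD_v:|h_v(z)|\le R\}$. Then $F_R(z)$ is the sum of the terms $\Psi_\alpha(h_{v_1}(z),\ldots,h_{v_{\ell-1}}(z))$ for which $z$ lies in every $\CC_{v_i}$. The only vector with $B=0$ which occurs is $v=(1,0)$, and for it $\CC_v=\TT$ and $h_v=0$.

Suppose that $B\ne0$, and write $|v|=\max\{|A|,|B|\}$. On $\DD_v$ we have $|h_v|\ge|B|/y\ge1/y$ and $|A|\le1/y+|B|$. Therefore
\begin{equation}\label{hbounds}
|v|\le2|h_v|,\qquad
\Big|\frac{\partial h_v}{\partial x}\Big|=yh_v^2\le h_v^2,\qquad
\Big|\frac{\partial h_v}{\partial y}\Big|=\Big|\frac{2h_v}y+xh_v^2\Big|\le3h_v^2 .
\end{equation}
In particular $\CC_v$ is empty unless $|v|\le2R$. Also,
$$
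\CC_v=\Big\{(x,y)\in\TT:\frac{|B|}{Ry}\le Ay-Bx\le1\Big\}
$$
is closed in $\TT$, and it is convex because $1/y$ is a convex function.

Let $I$ be the intersection of the given line with $\TT$. The non-empty sets $I\cap\CC_v$ are finitely many intervals (possibly points), closed in $I$. Their endpoints cut $I$ into open pieces, on each of which $F_R$ is a fixed finite sum of smooth terms. By \eqref{psibounds}, \eqref{hbounds} and Lemma \ref{cycle}, the derivative of $F_R$ along such a piece is
$$
\ll\sum_{\bt\in(\Lambda(z)\cap[-R,R])^{\ell-1}}H(\bt)^2\,W(\bt)\ll R^{2-\sigma}.
$$
As $I$ has length at most $1$, the pieces contribute $O(R^{2-\sigma})$ to the variation.

It remains to add up the jumps. Those at the two ends of $I$ are $O(1)$ by \eqref{tail}. At any other cut point $z$, each one-sided limit of $F_R$ is obtained from $F_R(z)$ by deleting some terms, and every deleted term involves a vector $v$ for which $z$ is an endpoint of $I\cap\CC_v$. The terms involving a given $v$ have $H(\bt)\ge|v|/2$ by \eqref{hbounds}, so by Lemma \ref{cycle} their absolute values add up to $O(|v|^{-\sigma})$. Each $v$ accounts for at most two endpoints. Hence the jumps contribute
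\[
\ll1+\sum_{\substack{v\in\Z^2\\ 0<|v|\le2R}}|v|^{-\sigma}\ll R^{2-\sigma}. \qedhere
\]
\end{proof}

\subsection{Summing over coprime pairs}

\begin{lemma}\label{visible}
Let $f:\R^2\to\R$ be a measurable function which vanishes outside $(0,1]^2$ and has total variation at most $V$ along every horizontal and every vertical line. Then, for $Q\ge2$,
$$
\sum_{\gcd(b,q)=1}f\Big(\frac bQ,\frac qQ\Big)=\frac{6Q^2}{\pi^2}\iint f\,dx\,dy+O(VQ\log Q).
$$
\end{lemma}

\begin{proof}
Note that $|f|\le V$. If $X\ge1$ and $g:\R\to\R$ has compact support and total variation at most $V$, then
$$
\bigg|\sum_{n\in\Z}g\Big(\frac nX\Big)-X\int_\R g\bigg|
\le\int_0^1\sum_{n\in\Z}\Big|g\Big(\frac nX\Big)-g\Big(\frac{n+s}X\Big)\Big|\,ds\le V .
$$
Using this first on the lines $y=n/X$ with $1\le n\le X$, and then on vertical lines, we get
\begin{align*}
\sum_{k,n\ge1}f\Big(\frac kX,\frac nX\Big)
&=X\int_0^1\sum_{n\ge1}f\Big(x,\frac nX\Big)\,dx+O(VX)\\
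&=X^2\iint f\,dx\,dy+O(VX).
\end{align*}
Take $X=Q/d$, multiply by the M\"obius function $\mu(d)$, and sum over $d\le Q$. The left side becomes the sum over coprime pairs. The lemma follows, since $\sum_{d\le Q}\mu(d)d^{-2}=6/\pi^2+O(1/Q)$ and $\sum_{d\le Q}1/d\ll\log Q$.
\end{proof}

\subsection{Completion of the proof}

In \eqref{riemann} replace $\Phi_\alpha$ by $F_R$, apply Lemma \ref{visible} with the bound $V\ll R^{2-\sigma}$ from Lemma \ref{variation}, and replace $F_R$ by $\Phi_\alpha$ in the resulting integral. By \eqref{tail} each replacement costs $O(R^{-\sigma})$, so
$$
\MMM_\ell(Q)=\frac6{\pi^2\alpha}\iint_\TT\Phi_\alpha(x,y)\,dx\,dy
+O\Big(R^{-\sigma}+\frac{R^{2-\sigma}\log Q}{Q}\Big).
$$
The main term is $M_\ell(\alpha)$ by \eqref{integral}, and the choice $R=Q^{1/2}$ gives part (i) of Theorem \ref{main}.

Finally, let $\beta>0$ be arbitrary, choose $\gamma_1<\beta<\gamma_2$, and take $N=\lceil\beta Q^2\rceil$. By (i) and (iii), $M_\ell(\beta)=\lim_{Q\to\infty}\MMM_\ell(Q)\ge0$. This is the remaining assertion of (ii), and Theorem \ref{main} is proved. \qed

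\end{document}
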